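\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Splicing lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Five-dimensional kissing arrangements by splicing]{A short proof of Sz\"oll\H{o}si's theorem on five-dimensional kissing arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sz\"oll\H{o}si showed that three explicit $40$-point sets in $\R^5$ are pairwise non-isometric kissing arrangements. We give a complete one-page proof. One application of the Cauchy--Schwarz inequality shows that both non-lattice sets are kissing arrangements, and two inner products distinguish all three sets. The same argument covers the fourth arrangement, due to Cohn and Rajagopal.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

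We scale the usual unit vectors by $\sqrt2$. Thus a \emph{kissing arrangement} is a set of vectors of length $\sqrt2$ whose mutual distances are at least $\sqrt2$. For such vectors,
\begin{equation}\label{eq:dist}
|u-v|^2=4-2\,u\cdot v .
\end{equation}
In particular, isometric arrangements have the same inner products.

Let $D=\{\pm e_i\pm e_j:1\le i<j\le5\}$. Its $40$ elements, the \emph{roots}, are exactly the vectors of length $\sqrt2$ in $\Z^5$. Define the linear map
\[
Hv=(m-v_1,\;m-v_2,\;m-v_3,\;m-v_4,\;v_5),\qquad m=\tfrac12(v_1+v_2+v_3+v_4).
\]
Let $L$ be obtained from $D$ by replacing each root $v$ with $v_5=-1$ by $Hv$. Finally, let $Q=(D\setminus X)\cup Y$, where $X$ and $Y$ are the sets of rows of
\[
\left[\begin{array}{rrrrr}
1&-1&0&0&0\\ 1&0&-1&0&0\\ 1&0&0&-1&0\\ 1&0&0&0&-1\\
0&-1&-1&0&0\\ 0&-1&0&-1&0\\ 0&-1&0&0&-1\\
0&0&-1&-1&0\\ 0&0&-1&0&-1\\ 0&0&0&-1&-1
\end{array}\right]
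\quad\text{and}\quad
\frac15\left[\begin{array}{rrrrr}
-1&1&-4&-4&-4\\ -1&-4&1&-4&-4\\ -1&-4&-4&1&-4\\ -1&-4&-4&-4&1\\
4&1&1&-4&-4\\ 4&1&-4&1&-4\\ 4&1&-4&-4&1\\
4&-4&1&1&-4\\ 4&-4&1&-4&1\\ 4&-4&-4&1&1
\end{array}\right].
\]
Up to the factor $\sqrt2$, these are precisely the sets $\mathcal D_5$, $\mathcal L_5$, $\mathcal Q_5$ of \cite{Sz}.

\begin{thm}[Sz\"oll\H{o}si]
The sets $D$, $L$ and $Q$ are pairwise non-isometric kissing arrangements of $40$ vectors in $\R^5$.
\end{thm}

\subsection*{Previous work}
The kissing number in dimension five is at least $40$ and at most $44$ \cite{MV}. The arrangement $D$ goes back to Korkine and Zolotareff \cite{KZ}, and $L$ to Leech \cite{Le}. Sz\"oll\H{o}si \cite{Sz} found $Q$ by a computer search. His proof checks its inner products directly and compares the full inner product distributions of the three sets. As noted in \cite{CR}, $Q$ had appeared unrecognized in a packing of Andreanov and Kallus \cite{AK}.

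The simplest earlier treatment I know is that of Cohn and Rajagopal \cite[\S2]{CR}, who also found a fourth arrangement. They explain $L$ through the holes and the triality symmetry of the $24$-cell. They obtain $Q$ by replacing one layer of $D$ with the mirror image of the opposite layer. They distinguish the arrangements by counting antipodal points. The kissing condition for $Q$ is recorded in their table of inner products, but no argument for it is written out in that section. More recently, Self \cite{Se} described all four arrangements by splitting and reassembling facets of polytopes, using exact computation.

\subsection*{What is new}
Only the proof is new. It makes two simplifications.
\begin{enumerate}
\item A single two-line lemma proves the kissing condition for both $L$ and $Q$. This step evaluates no inner product between an old point and a new one, and it needs no holes or triality.
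\item Non-isometry follows from the denominators of two inner products, with no count of pairs or of antipodal points.
\end{enumerate}
The lemma is an elementary abstraction of the classical idea of restacking layers, as in the passage from the cubic to the hexagonal close packing; see \cite{Le,CS,CR}. The layer decompositions of $L$ and $Q$ that we use are taken from \cite{Le} and \cite{CR}. The proof relies on no cited result.

\section{The proof}

Given a vector $a$, call $a\cdot v$ the \emph{height} of $v$. Write $A_{\ge0}$ and $A_{<0}$ for the points of a set $A$ with nonnegative and negative height.

\begin{lem}
Let $|a|\le\sqrt2$. Let $A$ and $B$ be kissing arrangements in which all heights are integers, and which have the same points of height $0$. Then $A_{\ge0}\cup B_{<0}$ is a kissing arrangement.
\end{lem}

\begin{proof}
We need $|u-v|\ge\sqrt2$ for $u\in A_{\ge0}$ and $v\in B_{<0}$. If $u$ has height $0$, then $u$ and $v$ are distinct points of $B$. Otherwise $2\le a\cdot(u-v)\le\sqrt2\,|u-v|$.
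\end{proof}

\begin{proof}[Proof of the theorem]
The inner product of two distinct roots is an integer less than $2$, so $D$ is a kissing arrangement by \eqref{eq:dist}.

Suppose that $|a|\le\sqrt2$ and that all roots have integer height. Let $T$ be an orthogonal map that fixes $a$ and permutes the roots of height $0$. Then $T$ preserves heights, so the lemma with $A=D$ and $B=TD$ shows that the disjoint union
\begin{equation}\label{eq:twist}
D_{\ge0}\cup T(D_{<0})
\end{equation}
is a kissing arrangement of $40$ vectors. Both $L$ and $Q$ have this form.

\smallskip
\emph{The set $L$.} Take $a=e_5$ and $T=H$. The map $H$ fixes $e_5$. It is orthogonal, because on $e_5^\perp$ it is the negative of the reflection along $(1,1,1,1,0)$. If $v$ is a root of height $0$, then $m$ is an integer, so $Hv$ lies in $\Z^5$ and is again a root of height $0$. The set \eqref{eq:twist} is $L$ by definition.

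\smallskip
\emph{The set $Q$.} Take $a=\frac12(-1,1,1,1,1)$, so that $|a|^2=\frac54$. Let
\[
Tv=\tfrac85(a\cdot v)\,a-v,
\]
the negative of the reflection along $a$. It fixes $a$ and negates the roots of height $0$. Every root has height $\pm\frac12\pm\frac12\in\Z$. The height is negative exactly when both nonzero entries of the root differ in sign from the corresponding entries of $a$, so $D_{<0}=X$. For $x\in X$ we have
\[
Tx=\tfrac15(4,-4,-4,-4,-4)-x,
\]
which is the corresponding row of $Y$. So the set \eqref{eq:twist} is $Q$.

\smallskip
\emph{Non-isometry.} The root $p=(-1,0,0,0,1)$ lies in both $L$ and $Q$. Its antipode $-p$ has been replaced by
\[
\ell=\tfrac12(-1,1,1,1,-2)\in L\qquad\text{and}\qquad q=\tfrac15(-1,-4,-4,-4,1)\in Q,
\]
and
\[
p\cdot\ell=-\tfrac12,\qquad p\cdot q=\tfrac25 .
\]
Neither value is an inner product in $D\subset\Z^5$. The second is not an inner product in $L\subset\frac12\Z^5$, where all inner products lie in $\frac14\Z$. Hence no two of $D$, $L$, $Q$ are isometric.
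\end{proof}

\section{The fourth arrangement}

This section is not needed for the theorem. It shows that the same lemma and the same two numbers also give the stronger result \cite[Theorem 2.1]{CR}.

Measure heights by $a=\frac12(1,1,1,1,1)$, and let $Sv=v-\frac85(a\cdot v)a$ be the reflection along $a$. Put $R=L_{\ge0}\cup(SL)_{<0}$. Then $-R$ is the arrangement $R_5$ of \cite{CR}.

\begin{cor}[Cohn--Rajagopal]
The set $R$ is a kissing arrangement of $40$ vectors, and it is isometric to none of $D$, $L$, $Q$.
\end{cor}

\begin{proof}
With $c=\frac12(1,1,1,1,0)$, the points of $L\setminus D$ are $\pm(c-e_i)-e_5$ for $i\le4$. Their heights are $\pm\frac12-\frac12$, so all heights in $L$ are integers. The map $S$ negates heights and fixes every point of height $0$. By the lemma with $A=L$ and $B=SL$, the set $R$ is a kissing arrangement.

The set $L$ has ten points of positive height, the roots $e_i+e_j$. It also has ten of negative height, namely the six roots $-e_i-e_j$ with $i<j\le4$ and the four points $e_i-c-e_5$. Hence $|R|=40$.

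The points $p$ and $\ell$ have height $0$, so they lie in $R$, and $p\cdot\ell=-\frac12$. This value does not occur in $Q\subset\frac15\Z^5$. The set $R$ also contains $u=e_1+e_2$ and $Su$, and $u\cdot Su=2-\frac85=\frac25$. This value does not occur in $D$ or $L$.
\end{proof}

\end{document}
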